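\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}
\def\BN{\mathbb{N}}
\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\CG{\mathcal{G}}
\def\SL{\mathrm{SL}}
\def\wI{\widehat{I}}
\def\wQ{\widehat{Q}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Connectivity and periodicity of affine Lyndon words]
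{Connectivity and periodicity of affine standard Lyndon words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the chains of standard Lyndon words of every affine Kac--Moody algebra, twisted or
untwisted, are eventually periodic for every order on the simple roots. In particular, we prove the
Connectivity Conjecture of Elkins and Tsymbaliuk, on which their periodicity theorem for increasing
chains in untwisted types depends. We also give a closed formula for all imaginary words, show that
increasing chains are periodic from height $12|\delta|$ on, and find the largest periods in the twisted
types. The main tool is a Euclidean algorithm applied to the minimal imaginary root~$\delta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
\

An order on the generators of a Lie algebra singles out a basis, indexed by the standard Lyndon words of
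Lalonde and Ram~\cite{LR}. For the positive part of a simple Lie algebra there is one such word for each
positive root. These words obey a recursion of Leclerc, and by a result of Rosso they order the roots
convexly, see~\cite{Le}.

For an affine Kac--Moody algebra there is one word $\SL(\alpha)$ for each positive real root $\alpha$, while
an imaginary root $k\delta$ carries as many words as its multiplicity. The positive real roots in one class
modulo $\delta$ form a \emph{chain}. Avdieiev and Tsymbaliuk~\cite{AT} computed all the words in type
$A_n^{(1)}$ and found that they change periodically along chains. For all untwisted types, Elkins and
Tsymbaliuk~\cite{ET1} proved convexity and showed that every chain is increasing or decreasing.

The strongest periodicity results we know of are in their sequel~\cite{ET2}, which also treats untwisted
types only. Decreasing chains are settled there. The theorem on increasing chains rests on the
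\emph{Connectivity Conjecture} of~\cite[\S4]{ET2}, which says that certain root subsystems $\Delta_i$, cut out by
the $i$ largest words of degree $\delta$, are irreducible. It was known when the smallest simple root occurs
once in $\delta$, and by computer in the exceptional types and in rank at most $6$.

In this paper we treat every affine type $X_N^{(r)}$ and every order, with no hypothesis and no computer
verification. We show that the imaginary words, the decreasing chains, and the increasing chains have,
respectively, the form
\begin{align}
 z_i(kr_i)&=u_i\,w_i^{k-1}\,v_i && (k\geq 1), \label{eq:intro-im}\\
 \SL(\alpha+qP_\alpha\delta)&=Z^{p_1+q}x_1\cdots Z^{p_s+q}x_s && (q\geq 0), \label{eq:intro-dec}\\
 \SL(\alpha+qP_\alpha\delta)&=u_iw_i^{q}x_1\cdots u_iw_i^{q}x_c && (q\geq 0). \label{eq:intro-inc}
\end{align}
Here $r_i\in\{1,r\}$, the word $z_i(k)$ has degree $k\delta$, the word $Z$ is imaginary, and $w_i$ is a cyclic
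permutation of an imaginary word. The last two formulas hold once $\alpha$ passes an explicit threshold.
This goes beyond~\cite{ET2} in four ways.

\smallskip\noindent
(1) The Connectivity Conjecture holds (Theorem~\ref{thm:conn}). Hence the results of~\cite[\S6]{ET2}
become unconditional.

\smallskip\noindent
(2) Periodicity holds in the twisted types (Theorems~\ref{thm:dec} and~\ref{thm:inc}), where the repeated
word may have degree $r\delta$. Proposition~\ref{prop:bounds} gives the sharp bounds on $P_\alpha$.

\smallskip\noindent
(3) Formula~\eqref{eq:intro-inc} holds as soon as $\alpha$ lies in an explicit cone. It holds whenever
$|\alpha|\geq 12|\delta|$, regardless of the type, the rank, and the order.

\smallskip\noindent
(4) Formula~\eqref{eq:intro-im} describes all imaginary words (Theorem~\ref{thm:im}). Their general form in
untwisted types is the subject of~\cite[Conjecture~6.26]{ET1}. Special cases were settled in~\cite[\S6]{ET1},
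and~\cite[\S6]{ET2} describes their left standard factors for large $k$, assuming connectivity.

\smallskip
Our height threshold for~\eqref{eq:intro-dec} is explicit but grows with the rank. In untwisted types we do
not improve on~\cite{ET2} for decreasing chains.

The new tool is an algorithm that starts from the simple roots and repeatedly replaces one or both of two
roots by their sum, as dictated by their coefficients in $\delta$. We show that standard Lyndon words are
compatible with each step. On roots, a step resembles the Gabrielov transformations of quadratic
forms~\cite{BJP}, and on words it resembles the rewriting of Hall words~\cite{Re}. The flags of imaginary root
spaces, the polarization by increasing and decreasing chains, and the shapes
of~\eqref{eq:intro-im}--\eqref{eq:intro-inc} all come from~\cite{AT,ET1,ET2}. Since those papers exclude the twisted
types, we prove what we need from the start.

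\subsection{Outline}
\

\smallskip\noindent
$\bullet$ Section~\ref{sec:setup} collects the facts on words and roots used later.

\smallskip\noindent
$\bullet$ Section~\ref{sec:convex} extends convexity and monotonicity to all affine types.

\smallskip\noindent
$\bullet$ Section~\ref{sec:conn} introduces the algorithm and proves the Connectivity Conjecture.

\smallskip\noindent
$\bullet$ Section~\ref{sec:im} determines the imaginary words.

\smallskip\noindent
$\bullet$ Sections~\ref{sec:dec} and~\ref{sec:inc} treat decreasing and increasing chains, and bound the periods.

\section{Setup and Basic Properties}\label{sec:setup}

\subsection{Lyndon words}
\

Let $A^*$ be the set of words in a totally ordered alphabet $A$. Finite and infinite words are compared
lexicographically, a proper prefix being smaller. Subwords consist of consecutive letters. A nonempty word
is \textbf{Lyndon} if it is smaller than each of its proper suffixes. As in~\cite{ET2}, the
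\textbf{standard factorization} of a Lyndon word $\ell$ of length $|\ell|>1$ is $\ell=\ell^{ls}\ell^{rs}$, where
$\ell^{ls}$ is the longest proper Lyndon prefix. The word $\ell^{rs}$ is Lyndon too.

\begin{lemma}\label{lem:words}
Let $u,v,\ell$ be Lyndon words with $|\ell|>1$.

\noindent
(a) If $u<v$, then $uv$ is Lyndon, $uv<vu$, $u^\infty<v$, and $vu$ is the largest shuffle of $u$ and $v$.

\noindent
(b) If $u<v$, then $(uv)^{ls}=u$ if and only if $v$ is a letter or $v^{ls}\leq u$.

\noindent
(c) If $\ell^{ls}\leq v<\ell$, then $\ell$ arises from a prefix of $v^\infty$ by increasing its last letter.
If $\ell^{ls}<v<\ell$, then moreover $|v|\geq|\ell|$.
\end{lemma}

\begin{proof}
For (a) see~\cite[Chapters 5--6]{Re}, and for (b) see~\cite[\S3]{ET1}. Part (c) for $v=\ell^{ls}$
is~\cite[Lemma~14]{Le}. Otherwise $(\ell^{ls})^\infty<v<\ell$ by (a). So $v$ shares its first $|\ell|-1$
letters with $\ell$ and continues with a letter smaller than the last letter of $\ell$.
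\end{proof}

\subsection{Standard Lyndon words}
\

Let $\fa$ be a graded Lie algebra with finitely many homogeneous generators $\{e_d\}_{d\in A}$ of linearly
independent degrees. For $w=d_1\cdots d_m$ put $e_w=e_{d_1}\cdots e_{d_m}\in U(\fa)$. Let $U_{\geq w}$
(resp.\ $U_{>w}$) be the span of the $e_y$ with $\deg y=\deg w$ and $y\geq w$ (resp.\ $y>w$). The word $w$ is
\textbf{standard} if $e_w\notin U_{>w}$. Standard words index a basis of $U(\fa)$, and their subwords are
standard. For homogeneous $x\neq0$, let $\nu(x)$ be the smallest word in the expansion of $x$ in this basis.
Equivalently, it is the largest $w$ with $x\in U_{\geq w}$.

We call standard Lyndon words \textbf{SL-words}. By~\cite{LR}, $\fa$ has a basis $\{\mathsf{b}[\ell]\}$ indexed by
the SL-words, where $\mathsf{b}[\ell]$ is the image of a Lie polynomial of the form $\ell+(\text{larger words})$.
Thus $\nu(\mathsf{b}[\ell])=\ell$. On an $N$-dimensional subspace of a graded piece $\fa_\gamma$, the function $\nu$
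takes exactly $N$ values, all of them SL-words.

\begin{lemma}\label{lem:nu}
Let $x,y\in\fa$ be nonzero and homogeneous. In (a) and (b), let $u<v$ be Lyndon words of the same degrees
as $x,y$.

\noindent
(a) If $\nu(x)\geq u$, $\nu(y)\geq v$, and $[x,y]\neq0$, then $\nu([x,y])\geq uv$.

\noindent
(b) If $\nu(x)=u$, $\nu(y)=v$, and $uv$ is standard, then $[x,y]\neq0$.

\noindent
(c) If $x$ lies in the subalgebra generated by homogeneous elements $x_j\neq 0$, then $\nu(x)\geq\min_j\nu(x_j)$.
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from $U_{\geq p}U_{\geq q}\subset U_{\geq pq}$ and $uv<vu$. In (b), $[x,y]$ is a nonzero
multiple of $e_{uv}$ modulo $U_{>uv}$.
\end{proof}

\subsection{Affine Lie algebras}
\

Let $\fg$ be the derived affine Kac--Moody algebra of type $X_N^{(r)}$. We work over $\BR$, as standard words do
not depend on the field of characteristic zero. Its $n+1$ simple roots $\alpha_i$ are indexed by an arbitrarily
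ordered set $\wI$, and $\fn$ is its positive part. Unless an alphabet is specified, SL-words are those of $\fn$.
They are called real or imaginary according to their degree.

Let $\wQ$ be the root lattice, $V=\BR\wQ$, and $\BN=\BZ_{\geq0}$. Write $|\gamma|$ for the height of $\gamma$. The
form $(\cdot,\cdot)$ on $V$ is positive semidefinite with radical $\BR\delta$. The images $\bar\alpha\in V/\BR\delta$
of the real roots form an irreducible finite root system $\Delta$, of type $BC_n$ for $A_{2n}^{(2)}$. For a real
root $\alpha$, let $e_\alpha$ span $\fg_\alpha$. Put $r_\alpha=r$ if $\alpha$ has maximal length and $r_\alpha=1$
otherwise. We use the following facts from~\cite[Chapters 3, 5--8]{K}, where $\alpha$ is real and $k\in\BZ$.
\begin{itemize}
\item[(R1)] $\alpha+k\delta$ is a root if and only if $r_\alpha\mid k$.
\item[(R2)] If $\beta\neq\alpha$ is a root and $(\alpha,\beta)>0$, then $\beta-\alpha$ is a root.
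\item[(R3)] If $\beta$ and $\alpha+\beta$ are roots, then $[e_\alpha,\fg_\beta]\neq0$. If $\alpha+\beta$ is
imaginary, then also $[e_\alpha,[e_\alpha,e_\beta]]\neq0$.
\item[(R4)] $[\fg_{k\delta},\fg_{m\delta}]=0$ if $k+m\neq0$. For $k\neq 0$, the dimension of $\fg_{k\delta}$ is the
number of roots $\beta$ in a base of $\Delta$ with $r_\beta\mid k$.
\end{itemize}

\begin{lemma}\label{lem:gen}
Let $C$ be a finite set of positive real roots. Suppose that either $\BN C$ contains no imaginary root, or
$\delta=\sum_{d\in C}m_dd$ with all $m_d\in\BZ_{>0}$. Then the subalgebra generated by $\{e_d\}_{d\in C}$ contains
$e_\gamma$ for every real root $\gamma\in\BN C$.
\end{lemma}

\begin{proof}
We use induction on $|\gamma|$ and assume $\gamma\notin C$. As $(\gamma,\gamma)>0$, there is $d\in C$ with
$(\gamma,d)>0$ and $\gamma-d\in\BN C$. By (R2), $\gamma-d$ is a root. If it is real, apply (R3). If
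$\gamma-d=k\delta$, then $k\delta-d$ is a real root in $\BN C$, and $[e_d,[e_d,e_{k\delta-d}]]$ spans $\fg_\gamma$.
\end{proof}

Let $\beta_1,\dots,\beta_n$ be any base of $\Delta$, with positive roots $\Delta^+$, and put $r_j=r_{\beta_j}$. For
$J\subset\{1,\dots,n\}$, let $s_J(\gamma)$ be the sum of the coefficients of the $\beta_j$, $j\in J$, in $\bar\gamma$.
We write $\hgt=s_{\{1,\dots,n\}}$, and $\supp\gamma$ for the set of $j$ with nonzero coefficient. The support of a
real root is connected in the Dynkin diagram.

\begin{lemma}\label{lem:split}
(a) A real root $\alpha$ with $s_J(\alpha)\geq2$ is a sum of two real roots with $s_J\geq1$.

\noindent
(b) If $r_j\mid k$ for all $j\in J$, then $\gamma\mapsto\gamma+ks_J(\gamma)\delta$ permutes the real roots.
\end{lemma}

\begin{proof}
(a) If $\hgt(\alpha)\geq2$, then $(\alpha,\beta_j)>0$ for some $j$. So by (R2) and (R3), the Lie algebra
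$\fu=\bigoplus_{\bar\alpha\in\Delta^+}\fg_\alpha$ is generated by the $e_\alpha$ with $\bar\alpha$ simple. In the grading
by $s_J$ these generators have degrees $0$ and $1$. Hence $\fu_m=[\fu_1,\fu_{m-1}]$ for $m\geq2$.

(b) Suppose $r_\gamma=r>1$ and $r_j=1$. Then $r$ divides the coefficient of $\beta_j$ in $\bar\gamma$. For reduced
$\Delta$ this follows by expanding the coroot of $\bar\gamma$, and for $BC_n$ from $\bar\gamma\in2\Delta$. Now use (R1).
\end{proof}

For real $\alpha$ and $k\geq1$, put $\fh^k_\alpha=[\fg_\alpha,\fg_{k\delta-\alpha}]$. This is a line if $r_\alpha\mid k$ and
zero otherwise.

\begin{lemma}\label{lem:h}
(a) The space $\fh^k_\alpha$ depends only on $k$ and $\pm\bar\alpha$.

\noindent
(b) If $\alpha=\alpha'+\alpha''$ are real roots, then each of $\fh^k_\alpha,\fh^k_{\alpha'},\fh^k_{\alpha''}$ lies in the sum of
the other two.

\noindent
(c) We have $\fh^k_\alpha\subset\sum_{j\in\supp\alpha}\fh^k_{\beta_j}$ and $\fg_{k\delta}=\bigoplus_j\fh^k_{\beta_j}$.
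\end{lemma}

\begin{proof}
For (a), let $k,m$ be positive multiples of $r_\alpha$. Choose $x\in\fg_{m\delta}$ with $[x,e_\alpha]\neq0$, and let
$y=e_{(k-m)\delta-\alpha}$. By (R4), $[[x,e_\alpha],y]=-[e_\alpha,[x,y]]$, so $\fh^k_{\alpha+m\delta}=\fh^k_\alpha$. Clearly also
$\fh^k_{k\delta-\alpha}=\fh^k_\alpha$. Part (b) follows from (a) and the Jacobi identity. The inclusion in (c) follows from
(b) and Lemma~\ref{lem:split}(a). Since the $\fh^k_{\alpha_i}$ span $\fg_{k\delta}$, so do the $\fh^k_{\beta_j}$, and their sum is
direct by (R4).
\end{proof}

\section{Convexity and Monotonicity}\label{sec:convex}

\subsection{Convexity}
\

Let $(\cdot|\cdot)$ be the invariant form on $\fg$, and let $x\mapsto x^\dagger$ be the anti-involution that exchanges
the Chevalley generators $e_i$ and $f_i$. The form $\langle x,y\rangle=(x|y^\dagger)$ is positive definite on $\fn$
by~\cite[Theorem~11.7]{K}, and $\ad x^\dagger$ is adjoint to $\ad x$. In each degree, orthogonalize the basis
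$\{\mathsf{b}[\ell]\}$ starting from the largest word. This gives an orthogonal basis $\{E_\ell\}$ of $\fn$ with
$\nu(E_\ell)=\ell$.

For untwisted types, convexity is due to~\cite[Theorem~5.4]{ET1}. The proof below works for any symmetrizable
Kac--Moody algebra. It is a classical limit of the quantum shuffle method of Rosso and Leclerc~\cite{Le};
compare also~\cite{An}.

\begin{theorem}[Convexity]\label{thm:convex}
If $u<v$ and $w$ are SL-words with $\langle E_w,[E_u,E_v]\rangle\neq0$, then $uv\leq w<v$.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:nu}(a). For the second, let $\partial\colon\fn\to\fn\otimes\fn$ be the adjoint
of the bracket. It satisfies the usual Lie bialgebra identity
\begin{equation}\label{eq:cocycle}
 \partial[x,y]=x\cdot\partial y-y\cdot\partial x-(\alpha,\beta)(x\otimes y-y\otimes x),\qquad x\in\fn_\alpha,\ y\in\fn_\beta.
\end{equation}
To check it, take homogeneous $p,q\in\fn$ of total degree $\alpha+\beta$. Invariance and the Jacobi identity give
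$\langle[x,y],[p,q]\rangle=T(p,q)-T(q,p)$, where $T(p,q)=-([x,p^\dagger]\,|\,[y,q^\dagger])$. If $\deg p-\alpha$ is
positive, then $T(p,q)=\langle y,[[x^\dagger,p],q]\rangle$. The case where $\deg q-\beta$ is positive is symmetric. If
$\deg p=\alpha$, then $T(p,q)=-(\alpha,\beta)\langle x,p\rangle\langle y,q\rangle$. In all other cases $T(p,q)=0$. Thus
\[
 T(p,q)=\big\langle(\ad x\otimes1)\partial y-(1\otimes\ad y)\partial x-(\alpha,\beta)\,x\otimes y,\ p\otimes q\big\rangle,
\]
and antisymmetrizing gives~\eqref{eq:cocycle}.

For a word $y=i_1\cdots i_m$ and $S\subset\{1,\dots,m\}$, let $y_S$ be the word formed by the letters in the positions
from $S$. Define a linear map on the free associative algebra by
\[
 D(y)=\frac12\sum_S\Big(\sum_{j\in S,\,l\notin S}\operatorname{sgn}(j-l)\,(\alpha_{i_j},\alpha_{i_l})\Big)\,y_S\otimes y_{S^c}.
\]
Let $x,y$ be Lie polynomials of degrees $\alpha,\beta$. They are primitive for the coproduct
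$y\mapsto\sum_Sy_S\otimes y_{S^c}$. Sorting the pairs $(j,l)$ by the factors in which they lie, we get
\[
 D(xy)=D(x)(y\otimes1+1\otimes y)+(x\otimes1+1\otimes x)D(y)-\tfrac12(\alpha,\beta)(x\otimes y-y\otimes x).
\]
So $D$ satisfies~\eqref{eq:cocycle} too. Both maps vanish on generators, hence $D$ lifts $\partial$ on Lie polynomials.

Now $E_w$ lifts to a Lie polynomial involving only words $\geq w$. Therefore $\partial E_w$ is a combination of tensors
$e_p\otimes e_q$ in which the words $p,q$ have a shuffle that is $\geq w$. The functional $\langle\cdot,E_u\rangle$
vanishes on $\fn\cap U_{>u}$. Extend it to $U(\fn)$ so that it vanishes on $U_{>u}$ and in all degrees other than
$\deg u$, and do the same for $v$. Since $\langle\partial E_w,E_u\otimes E_v\rangle\neq0$, one of the above tensors has
$\deg p=\deg u$, $\deg q=\deg v$, $p\leq u$, and $q\leq v$. Replacing $p,q$ by $u,v$ does not decrease a shuffle, so
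$w\leq vu$ by Lemma~\ref{lem:words}(a). If $w\geq v$, then $w=vw'$ with $w'\leq u<w$, which is impossible for a
Lyndon word.
\end{proof}

\subsection{Monotonicity}
\

We compare a positive real root $\alpha$ with other roots and with words through $\SL(\alpha)$. For any real root
$\alpha$, its \textbf{chain} $\ch(\alpha)$ is the set of positive real roots with image $\bar\alpha$, listed by height.

\begin{definition}
An SL-word $z$ of degree $k\delta$ \textbf{acts} on a real root $\alpha$ if $[E_z,e_\alpha]\neq0$.
\end{definition}

By adjunction, $x\in\fg_{k\delta}$ commutes with $e_\alpha$ if and only if $x\perp\fh^k_\alpha$. So acting on $\alpha$ depends
only on $\pm\bar\alpha$. The next result extends~\cite[Proposition~5.21, Lemma~5.25]{ET1}.

\begin{proposition}[Monotonicity]\label{prop:mono}
(a) One of the chains $\ch(\alpha),\ch(-\alpha)$ is increasing and the other is decreasing. Every word acting on $\alpha$
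lies above the increasing chain and below the decreasing one.

\noindent
(b) If $\alpha,\beta,\alpha+\beta$ are real roots and $\ch(\alpha),\ch(\beta)$ are increasing, then so is $\ch(\alpha+\beta)$.
\end{proposition}

\begin{proof}
(a) Let $z$ act on $\alpha$, put $\zeta=\deg z$, and let $\gamma\in\ch(\pm\alpha)$. By Theorem~\ref{thm:convex}, $\gamma+\zeta$
lies strictly between $\gamma$ and $z$. Also, if $|\gamma|<|\zeta|$, then $z$ lies strictly between $\gamma$ and $\zeta-\gamma$.
Some word of degree $r_\alpha\delta$ acts on $\alpha$, because $\fh^{r_\alpha}_\alpha\neq0$. Taking it for $z$, we see that one
chain increases, the other decreases, and the first lies below the second. For general $z$, let $\gamma$ be in the
increasing chain and let $\gamma_0$ be the positive root of least height in $\gamma+\BZ\zeta$. Then $\gamma_0<\zeta-\gamma_0$,
so $\gamma_0<z$ and hence $\gamma<z$. The decreasing chain is treated in the same way.

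(b) We may take $\alpha,\beta$ positive. If the claim fails, then for large $N$ the chains of $\alpha$, $\beta$, and
$Nr\delta-\alpha-\beta$ all increase. The sum of any two of these roots lies in the chain opposite to that of the third,
so it exceeds the third. For the largest of the three, this contradicts Theorem~\ref{thm:convex}.
\end{proof}

\section{Connectivity}\label{sec:conn}

\subsection{The Euclidean algorithm}

\begin{definition}
A \textbf{frame} is a totally ordered, linearly independent set $B$ of positive real roots such that
$\BZ B=\BR B\cap\wQ$ and $\delta=\sum_{d\in B}m_dd$ with all $m_d>0$.
\end{definition}

We write $[\gamma:d]$ for the coefficient of $d\in B$ in $\gamma\in\BR B$. Let $a=\min B$, and let $b$ be the largest
element of $B$ with $[e_a,e_b]\neq0$. It exists because $(a,\delta)=0$ forces $(a,d)<0$ for some $d\in B$. Put $c=a+b$
and $e_c=[e_a,e_b]$. Order $\widetilde B=B\cup\{c\}$ by placing $c$ immediately after $a$, and set
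\[
 B^+=\widetilde B\setminus\{b\},\qquad B^-=\widetilde B\setminus\{a\},\qquad B^0=\widetilde B\setminus\{a,b\}.
\]
The \textbf{successor} of $B$ is $B^+$ if $m_a>m_b$, is $B^-$ if $m_a<m_b$, and is $B^0$ if $m_a=m_b$. In the last case we
call $B$ a \textbf{tie}.

The root $c$ is imaginary exactly when $B$ is a tie with two elements, and then $c=\delta$. In all other cases the
successor is a frame with smaller $\sum m_d$. The \textbf{Euclidean algorithm} starts from the simple roots and takes
successors until $c=\delta$. It meets exactly $n$ ties $B_n,\dots,B_1$, with $|B_i|=i+1$. Let $a_i,b_i$ be the distinguished
pair of $B_i$, and put $C_i=B_i^0$.

\begin{example}
In type $G_2^{(1)}$, where $\delta=\alpha_0+2\alpha_1+3\alpha_2$, take the order $2<1<0$. Writing each root as its SL-word,
the algorithm runs as follows:
\[
 \{2,1,0\}\to\{2,21,0\}\to B_2=\{221,21,0\}\to B_1=\{2210,21\}.
\]
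The coefficients of $\delta$ are $(3,2,1)$, $(1,2,1)$, $(1,1,1)$, $(1,1)$.
\end{example}

\subsection{Change of alphabet}
\

Let $B$ be a frame and $F\in\{B,B^\pm,B^0\}$. Let $\fn_F$ be the subalgebra generated by $\{e_d\}_{d\in F}$. Its standard
words in the alphabet $F$ are called $F$-standard, and its SL-words are called $F$-SL-words. By Lemma~\ref{lem:gen}, each
real root $\gamma\in\BN B$ is the degree of a unique $B$-SL-word $\SL_B(\gamma)$.

Let $\sigma\colon\widetilde B^*\to B^*$ be the substitution $c\mapsto ab$. Call a word in $\widetilde B$ \textbf{reduced} if no
letter $a$ in it is directly followed by a letter $\geq b$. A standard word has no subword $ad$ with $d>b$, since
$e_ae_d=e_de_a$. So every $B$-standard word $w$ equals $\sigma(\widetilde w)$ for a unique reduced word $\widetilde w$. The
letters $a,b$ that remain in $\widetilde w$ are called \textbf{free} in $w$.

\begin{lemma}\label{lem:free}
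(a) On reduced words, $\sigma$ is strictly increasing, and $x$ is Lyndon if and only if $\sigma(x)$ is. In particular,
a $B$-SL-word $w$ has a free $a$ if and only if $w<ab$.

\noindent
(b) If $w$ is $B$-standard and $\widetilde w\in F^*$ with $F\in\{B^\pm,B^0\}$, then $\widetilde w$ is $F$-standard.

\noindent
(c) If $w$ is $B$-standard and $\widetilde w$ has a subword $axb$ with $x\in(B^0)^*$, then $\deg(axb)$ is imaginary.
In particular, if $B$ is not a tie, then no $B$-SL-word has both a free $a$ and a free $b$.
\end{lemma}

\begin{proof}
(a) The order is clearly preserved unless the first pair of different letters is $(a,c)$. In that case, in the image of
the first word this $a$ is last or is followed by a letter $<b$, so the order is again preserved. Applying this to suffixes
gives the claim on Lyndon words. Indeed, the remaining suffixes of $\sigma(x)$ start inside some $\sigma(c)$, hence with $b$,
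while the image of a Lyndon word containing $c$ starts with $a$.

(b) Otherwise $e_{\widetilde w}$ is a combination of elements $e_y$ with $y>\widetilde w$ an $F$-standard word. Such $y$ are
reduced, so $\sigma(y)>w$. As $e_c=e_ae_b-e_be_a$, every $y\in F^*$ satisfies $e_y\in e_{\sigma(y)}+U_{>\sigma(y)}$ in $U(\fn_B)$.
Thus $e_w\in U_{>w}$, a contradiction.

(c) The word $\sigma(axb)$ is a $B$-SL-word smaller than $ab$, and its degree $\gamma$ lies in $\BN B^0$. Suppose $\gamma$ is
real, so that $c\neq\delta$. Either $B^0$ is a frame or $\delta\notin\BR B^0$, so $e_\gamma\in\fn_{B^0}$ by Lemma~\ref{lem:gen}.
Then $\SL_B(\gamma)\geq ab$ by Lemma~\ref{lem:nu}(c), a contradiction. For the last claim, a Lyndon word in $\widetilde B$
containing $a$ and $b$ starts with $a$. Its first $b$ and the last $a$ before it bound a subword $axb$ as above.
\end{proof}

\begin{proposition}\label{prop:reduction}
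If the successor $F$ of $B$ is a frame, then $\sigma$ is an increasing bijection from the $F$-SL-words onto the
$B$-SL-words $w$ with $\widetilde w\in F^*$.
\end{proposition}

\begin{proof}
Let $\gamma\in\BN F$ and $N=\dim(\fn_F)_\gamma$. By Lemma~\ref{lem:free}(a,b), it suffices to find $N$ such words $w$ of
degree $\gamma$. We take the $N$ values of $\nu$, computed in $\fn_B$, on $(\fn_F)_\gamma$.

In each of them, the number of free $a$'s minus the number of free $b$'s is $[\gamma:a]-[\gamma:b]$. This is $\geq0$ if
$F=B^+$, is $\leq0$ if $F=B^-$, and is $0$ if $F=B^0$. In the first two cases Lemma~\ref{lem:free}(c) gives
$\widetilde w\in F^*$. In the third, $w\geq ab$ by Lemma~\ref{lem:nu}(c). So $w$ has no free $a$, and hence no free $b$.
\end{proof}

From now on all frames are those of the Euclidean algorithm. Composing the substitutions gives a monoid map
$\sigma_B\colon B^*\to\wI^*$. It sends $B$-SL-words to SL-words and preserves their degrees and their order. In particular,
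$\sigma_B(\SL_B(\gamma))=\SL(\gamma)$.

\subsection{The flag of root subsystems}
\

Put $V_i=\BR B_i$ and $V_0=\BR\delta$. The functional $\omega_i(\gamma)=[\gamma:a_i]-[\gamma:b_i]$ on $V_i$ has kernel $V_{i-1}$.
A real root has \textbf{level} $i$ if it lies in $V_i\setminus V_{i-1}$. Let $\Delta_i=\Delta\cap(V_i/\BR\delta)$.

Declare the image of a root $\alpha$ of level $i$ positive if $\omega_i(\alpha)>0$. This lexicographic rule defines a positive
system $\Delta^+$, which we fix from now on. A sum of elements of $\Delta^+$ lies in $V_i/\BR\delta$ only if every summand does.
So we can number the simple roots in such a way that $\beta_1,\dots,\beta_i$ is a base of $\Delta_i$ for each $i$. The functional
$\omega_i$ is integral on roots and $\omega_i(a_i)=1$, so it is the coefficient of $\beta_i$. Put
\[
 \pi(i)=\min\{j\mid(\beta_j,\beta_i)\neq0\},\qquad H_i^k=\bigoplus_{j\leq i}\fh^k_{\beta_j},\qquad t_i=\sigma_{B_i}(a_ib_i).
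\]

\begin{theorem}[Connectivity]\label{thm:conn}
(a) Every $\Delta_i$ is irreducible.

\noindent
(b) The SL-words of degree $k\delta$ can be labeled $z_i(k)$, where $i$ runs over the indices with $r_i\mid k$, so that those
coming from $B_i$-SL-words are the $z_j(k)$ with $j\leq i$. For $j<i$ we have $z_i(k)<t_i\leq z_j(k')$ whenever these words
are defined.

\noindent
(c) The space $H_i^k$ is spanned by the $E_{z_j(k)}$ with $j\leq i$.
\end{theorem}

\begin{proof}
(a) Suppose $B_i$ is a union of two nonempty orthogonal subsets, and split $\delta=\delta'+\delta''$ accordingly. Then
$(\delta',\delta')=(\delta',\delta)=0$, so $\delta'\in\BR\delta$, contrary to linear independence. Hence the image of $B_i$ lies in
one component of $\Delta_i$. As it spans $V_i/\BR\delta$, there is no other component.

(b) Let $B$ be a frame spanning $V_i$. By Lemma~\ref{lem:gen}, $(\fn_B)_{k\delta}=\sum_{d\in B}\fh^k_d\subset H^k_i$. Conversely,
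each $\beta_j$ with $j\leq i$ lifts to a real root $\alpha\in\BN B$. Then $e_\alpha\in\fn_B$, and so
$[e_\alpha,\fg]\subset\sum_{d\in B}[e_d,\fg]$ by the Jacobi identity. Thus $(\fn_B)_{k\delta}=H^k_i$.

Consequently, exactly $\dim H^k_i$ words of degree $k\delta$ come from $B_i$. These sets of words are nested, and for $i=n$ all
words occur. So one new word $z_i(k)$ appears at step $i$ if $r_i\mid k$, and none otherwise. For $i\geq2$, the frames $C_i$ and
$B_{i-1}$ yield the same imaginary words, by the same count. By Proposition~\ref{prop:reduction}, these correspond to the
imaginary $B_i$-SL-words with no free letters. The new word therefore has a free $a_i$ and a free $b_i$. The inequalities now
follow from Lemma~\ref{lem:free}(a).

(c) This is clear for $i=n$. For $i<n$, we have $\nu\geq t_{i+1}$ on $H^k_i\subset\fn_{C_{i+1}}$ by Lemma~\ref{lem:nu}(c). By (b),
$H^k_i$ lies in the stated span, and the dimensions agree.
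\end{proof}

In untwisted types, $z_i(k)$ is the $i$-th largest word $\SL_i(k\delta)$ of degree $k\delta$, and $\fh^k_\alpha$ is spanned by
$h_\alpha t^k$ in the loop realization. So part (c) gives
\[
 \Delta_i=\big\{\alpha\in\Delta \,\big|\, h_\alpha t\in\operatorname{span}\{\mathsf{b}[\SL_1(\delta)],\dots,\mathsf{b}[\SL_i(\delta)]\}\big\}.
\]
This is the definition of $\Delta_i$ in~\cite[\S4]{ET2}, and part (a) is the Connectivity Conjecture.

The Dynkin diagram of $\Delta$ is a tree. By (a), for $i>1$ the node $\pi(i)$ is the only neighbor of $i$ that is smaller than $i$,
and it lies on the path from $i$ to $1$. Since $a_1+b_1=\delta$, we have $\beta_1=\bar a_1$ and $r_1=1$. The nodes with $r_j=1$ form
a connected subdiagram, so $r_{\pi(i)}\mid r_i$. We may therefore define
\[
 Z_i=z_{\pi(i)}(r_i).
\]

\begin{corollary}\label{cor:act}
If $r_i\mid k$, then $z_i(k)$ and $z_{\pi(i)}(k)$ act on $\beta_i$, and no $z_j(k)$ with $j<\pi(i)$ does.
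\end{corollary}

\begin{proof}
By Theorem~\ref{thm:conn}(c), $E_{z_j(k)}$ spans the orthogonal complement of $H^k_{j-1}$ in $H^k_j$. This settles the case of $z_i(k)$.
For the rest, it suffices to show that for $j\neq i$ with $r_j\mid k$, we have $\fh^k_{\beta_j}\perp\fh^k_{\beta_i}$ exactly when
$(\beta_j,\beta_i)=0$. Lift $\beta_j,\beta_i$ to real roots $\alpha,\gamma$. As $\beta_i-\beta_j\notin\Delta$,
\[
 [[e_\alpha,e_{k\delta-\alpha}],e_\gamma]=[[e_\alpha,e_\gamma],e_{k\delta-\alpha}].
\]
By (R3), this is nonzero exactly when $\alpha+\gamma$ is a root, that is, when $(\beta_j,\beta_i)\neq0$.
\end{proof}

\subsection{Position of the chains}

\begin{proposition}\label{prop:polar}
The chain $\ch(\alpha)$ is increasing if and only if $\bar\alpha\in\Delta^+$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:mono} and Lemma~\ref{lem:split}(a), it suffices to show that each $\ch(\beta_i)$ increases. For $i=1$ this
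follows from $a_1<b_1=\delta-a_1$. For $i\geq2$, take $\alpha\in\ch(\beta_i)\cap\BN B_i$. As $\omega_i(\alpha)=1$, the word
$\SL_{B_i}(\alpha)$ has a free $a_i$. So $\alpha<t_i\leq Z_i$, and $Z_i$ acts on $\alpha$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $z$ be an imaginary SL-word, let $J$ be the set of $j$ such that $z$ acts on $\beta_j$, and let $\bar\alpha\in\Delta^+$.

\noindent
(a) If $s_J(\alpha)=0$, then $z$ does not act on $\alpha$. If $s_J(\alpha)=1$, then it does.

\noindent
(b) If $s_J(\alpha)\geq1$, then $\ch(\alpha)<z<\ch(-\alpha)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:h}(b), $z$ cannot act on exactly one of three real roots $\alpha'$, $\alpha''$, $\alpha'+\alpha''$. Together with
Lemma~\ref{lem:split}(a), this gives (a) by induction on $\hgt(\alpha)$.

For $s_J(\alpha)=1$, part (b) follows from (a) and Propositions~\ref{prop:mono} and~\ref{prop:polar}. Otherwise write
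$\alpha=\alpha'+\alpha''$ as in Lemma~\ref{lem:split}(a). By induction and Theorem~\ref{thm:convex}, we get
$\alpha+2Nr\delta<z<-\alpha+2Nr\delta$ for all large $N$. Monotonicity extends this to the whole chains.
\end{proof}

In particular, by Corollary~\ref{cor:act},
\begin{equation}\label{eq:below}
 \ch(\alpha)<z_i(k)\qquad\text{if $\ch(\alpha)$ is increasing of level $i$ and $r_i\mid k$.}
\end{equation}

\section{Imaginary Words}\label{sec:im}

\subsection{Paths}\label{ssec:paths}
\

Fix $i$, and write $B,C,a,b$ for $B_i,C_i,a_i,b_i$. We regard words in $\widetilde B$ as words in $B$ through $c=ab$. By
Lemma~\ref{lem:free}(a), reduced words may be compared in either alphabet.

Let $M$ be the set of real roots $\gamma\in V_i$ with $\omega_i(\gamma)=1$. By Lemma~\ref{lem:split}(b), $M+r_i\delta=M$. A
\textbf{path} from $\gamma\in M$ to $\gamma'$ is a word $d_1\cdots d_m\in C^*$ of degree $\gamma'-\gamma$ such that
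$\gamma+d_1+\dots+d_j\in M$ for all $j$. Each step of a path gives a nonzero bracket, by (R3). This includes the case $i=1$, where
$C=\{c\}$ and $e_c$ spans $\fh^1_{\beta_1}$.

For $\gamma\in M\cap\BN B$, the word $\SL_B(\gamma)$ has a free $a$, so it is smaller than every letter of $C$. Applying
Lemma~\ref{lem:nu}(a) at each step, we obtain
\begin{equation}\label{eq:path}
 \SL_B(\gamma')\geq\SL_B(\gamma)\,x\qquad\text{for every path $x$ from $\gamma$ to $\gamma'$.}
\end{equation}
If $x$ is a path from $a$, then $ax$ is reduced and Lyndon. Conversely, if $ax$ is $B$-standard with $x\in C^*$, then all its prefixes
in $aC^*$ are $B$-SL-words, so $x$ is a path from $a$.

\begin{lemma}\label{lem:paths}
(a) For every $\gamma\in M$ there is $d\in C$ with $\gamma+d\in M$.

\noindent
(b) If $\gamma,\gamma'\in M$ and $\gamma'-\gamma\in\BN C$, then there is a path from $\gamma$ to $\gamma'$.
\end{lemma}

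\begin{proof}
Both parts are clear for $i=1$, so let $i\geq2$.

(a) There is a real root $\eta\in V_{i-1}$ with $\gamma+\eta\in M$. If $\bar\gamma=\beta_i$, take a lift of $\beta_{\pi(i)}$. Otherwise
$\gamma$ is a sum of two real roots with images in $\Delta^+$. One of them lies in $V_{i-1}$, and we take its negative. Adding a
multiple of $r\delta$, we may assume $\eta\in\BN C$. Then $e_\eta\in\fn_C$ does not commute with $e_\gamma$, so neither does some
generator $e_d$.

(b) We use induction on the height of $\mu=\gamma'-\gamma\neq0$. If $\mu\in\BZ\delta$, take the first step by (a). Otherwise
$(\mu,\mu)>0$, so some $d\in C$ has $\mu-d\in\BN C$ and $(\mu,d)>0$. Then $(\gamma,d)<0$ or $(\gamma',d)>0$. Accordingly
$\gamma+d\in M$ or $\gamma'-d\in M$, and the induction applies.
\end{proof}

Let $z(k)$ be the $B$-SL-word that is mapped to $z_i(kr_i)$.

\begin{lemma}\label{lem:nob}
If a $B$-SL-word has a free $a$ and a free $b$, then it starts with a word $z(k)$ of the form $axb$, where $x\in C^*$.
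\end{lemma}

\begin{proof}
The first free $b$ and the last free $a$ before it bound a subword $axb$ with $x\in C^*$. It is imaginary by Lemma~\ref{lem:free}(c)
and has a free $a$, so it equals some $z(k)$. Suppose it is not a prefix. Then it is preceded by $ay=\SL_B(\gamma)$, with $y\in C^*$
and $\gamma\in M$. By~\eqref{eq:below}, $ay<axb$. So the subword $ayaxb$ is Lyndon, and it equals $\SL_B(\gamma+kr_i\delta)$.
Lemma~\ref{lem:paths}(b) gives a path $x'$ from $\gamma$ to $\gamma+kr_i\delta$. But $ayx'>ayaxb$, contrary to~\eqref{eq:path}.
\end{proof}

\subsection{The closed formula}
\

Let $X$ be the infinite path from $a$ that takes the largest possible letter of $C$ at each step. It exists by
Lemma~\ref{lem:paths}(a). It is a counterpart of the greedy construction of the words $y_i$ in~\cite[\S6]{ET2}, and Step~3 below
adapts the way connectivity is used there.

\begin{theorem}\label{thm:im}
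For each $i$, put $u_i=\SL(r_i\delta-b_i)$ and $v_i=\SL(b_i)$. There is a cyclic permutation $w_i$ of $Z_i$ such that
\[
 z_i(kr_i)=u_i\,w_i^{k-1}\,v_i\quad\text{and}\quad z_i(kr_i)^{rs}=v_i\qquad\text{for all }k\geq1.
\]
Moreover, $Z_i$ is the largest imaginary SL-word acting on $\beta_i$.
\end{theorem}

\begin{proof}
\emph{Step 1: $z(k)=ax_kb$ with $x_k\in C^*$.} If $i=k=1$, then $z(k)=ab$. Otherwise $z=z(k)$ has a free $a$ and a free $b$. We saw
this for $i\geq2$, and for $i=1$ the word $c^k$ is not Lyndon. By Lemma~\ref{lem:nob}, $z$ starts with some $z(k')=axb$.

Suppose $k'<k$, so that $z(k')\leq z^{ls}<ab$. By Lemma~\ref{lem:nu}(b) and (R4), the words $z^{ls}<z^{rs}$ are real. Their chains are
opposite, so that of $z^{ls}$ increases. Its level is $i$, since otherwise $\deg z^{ls}\in\BN C$ and $z^{ls}\geq ab$ by
Lemmas~\ref{lem:gen} and~\ref{lem:nu}(c). This contradicts~\eqref{eq:below}.

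\emph{Step 2: the formula.} The path $x_k$ is a prefix of $X$. Otherwise some prefix $x'$ of $X$ satisfies $ax'>ax_kb$,
and~\eqref{eq:path} contradicts~\eqref{eq:below}. So $X$ visits $kr_i\delta-b$ for all $k\geq1$. The rule defining $X$ is invariant
under translation by $r_i\delta$. Hence
\begin{equation}\label{eq:uw}
 aX=uw^\infty,\qquad z(k)=uw^{k-1}b,
\end{equation}
where $u=ax_1$ and $w\in C^*$ has degree $r_i\delta$. Applying $\sigma_B$ gives the formula, with $w_i=\sigma_B(w)$.

For every frame $F$ and $d\in F$, either $\SL(d)$ is a letter or $\SL(d)^{ls}\leq\SL(\min F)$. This follows by induction along the
algorithm from Lemma~\ref{lem:words}(b), since $\SL(\min F)$ never decreases. The word $u_iw_i^{k-1}$ is Lyndon and lies between
$\SL(a)$ and $v_i$. So the same lemma gives $z_i(kr_i)^{rs}=v_i$.

By~\eqref{eq:below}, $uw^k<uw^{k-1}b$. The left side is the longer word, so $z(k+1)<z(k)$. This holds for every $i$. Together with
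Corollary~\ref{cor:act} and Theorem~\ref{thm:conn}(b), it shows that $Z_j$ is the largest word acting on $\beta_j$, for every $j$.

\emph{Step 3: $w_i$ is a cyclic permutation of $Z_i$.} For $i=1$ we have $w=c$, so $w_1=Z_1$. Let $i\geq2$. Write
$uw^\infty=yZ^\infty$, where $y\in aC^*$ and $Z\in C^*$ is a Lyndon word, some power of which is a cyclic permutation of $w$. The
words $y,Z,yZ$ are $B$-SL-words, and we replace them by their images under $\sigma_B$. Then $Z$ is imaginary, and it acts on
$\gamma=\deg y$ by Lemma~\ref{lem:nu}(b). We claim that
\begin{equation}\label{eq:greedy}
 [e_\gamma,E_\ell]=0\qquad\text{for every SL-word $\ell>Z$ with $\deg\ell\in V_{i-1}$.}
\end{equation}
Otherwise $\gamma+\deg\ell\in M$ and $\SL(\gamma+\deg\ell)\geq y\ell>yZ^\infty=u_iw_i^\infty$. This word then exceeds $z_i(kr_i)$ for
large $k$, contrary to~\eqref{eq:below}.

Suppose $\bar\gamma\neq\beta_i$. By Lemma~\ref{lem:sep}(a), $Z$ acts on some $\beta_j$ with $j\in\supp\gamma$, so $Z\leq Z_j$. We may
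assume $j<i$ in this inequality. Indeed, $\pi(i)\in\supp\gamma$ because the support is connected, and $Z_i\leq Z_{\pi(i)}$ because $Z_i$
acts on $\beta_{\pi(i)}$. Write $\gamma=\gamma'+\gamma''$ by Lemma~\ref{lem:split}(a) with $J=\{j,i\}$. One summand, say $\gamma''$, lies
in $V_{i-1}$ and has $j$ in its support. For large $N$, the root $\eta=Nr\delta-\gamma''$ satisfies $\eta>Z_j\geq Z$ by
Lemma~\ref{lem:sep}(b), and $\gamma+\eta$ is a root. This contradicts~\eqref{eq:greedy}.

Thus $\bar\gamma=\beta_i$, so $Z\leq Z_i$, and~\eqref{eq:greedy} forces $Z=Z_i$. As $\deg Z_i=\deg w_i$, the claim follows.
\end{proof}

\begin{example}
In type $D_3^{(2)}$, where $\delta=\alpha_0+\alpha_1+\alpha_2$ and $\alpha_1$ is long, take the order $0<1<2$. Then $B_2=\{0,1,2\}$,
$B_1=\{01,2\}$, and $r_2=2$. The imaginary words are
\[
 z_1(k)=01\,(012)^{k-1}\,2,\qquad z_2(2k)=00122\,(010122)^{k-1}\,1.
\]
The repeated word $Z_2=z_1(2)=010122$ has degree $2\delta$.
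\end{example}

\section{Periodicity of Decreasing Chains}\label{sec:dec}

\subsection{Codes}
\

The following device serves both kinds of chains. It takes the place of the word comparison lemmas of~\cite[\S5--6]{ET2}.

\begin{definition}
Let $B$ be a frame. A set $\CG$ of Lyndon words in $B$ is a \textbf{code} if:
\begin{enumerate}
\item concatenation is strictly increasing on words in the ordered alphabet $\CG$;
\item the degrees of its words are real roots, with images all in $\Delta^+$ or all in $-\Delta^+$;
\item $g\leq\SL_B(\deg g)$ for all $g\in\CG$.
\end{enumerate}
\end{definition}

A word in $\CG^*$ is Lyndon over $\CG$ if and only if it is Lyndon over $B$. One direction follows from (1). The other follows by
induction, using the standard factorization over $\CG$ and Lemma~\ref{lem:words}(a).

\begin{lemma}\label{lem:transfer}
Let $\tau$ be a linear automorphism of $V$ permuting the real roots. Let $\Phi\colon\CG\to\CG'$ be an increasing bijection of codes with
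$\deg\Phi(g)=\tau(\deg g)$, extended multiplicatively. If $\SL_B(\alpha)\in\CG^*$, then $\Phi(\SL_B(\alpha))\leq\SL_B(\tau\alpha)$.
Equality holds if also $\SL_B(\tau\alpha)\in(\CG')^*$.
\end{lemma}

\begin{proof}
We use induction on the length of $\SL_B(\alpha)$ over $\CG$. Length one is covered by (3). Otherwise $\SL_B(\alpha)=xy$ with Lyndon
words $x<y$ in $\CG^*$. They are standard, and they are real by (2). So $\tau\alpha$ is the sum of the real roots $\tau(\deg x)$ and
$\tau(\deg y)$, and $\Phi(x)<\Phi(y)$ are Lyndon. The inequality now follows from the induction hypothesis, (R3), and
Lemma~\ref{lem:nu}(a). For the equality, apply the inequality to $\Phi^{-1}$ as well.
\end{proof}

\subsection{Atoms}
\

Fix a decreasing chain $\ch(\alpha)$, and put
\[
 Z=\max_{j\in\supp\alpha}Z_j,\qquad\zeta=\deg Z,\qquad J=\{j\mid Z_j=Z\},\qquad s=-s_J,\qquad e=r|\delta|/|Z|.
\]
Thus $e\in\{1,r\}$, and $\zeta=r_j\delta$ for all $j\in J$. Let $R$ be the set of positive real roots $\gamma>Z$ such that $\ch(\gamma)$
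decreases and $Z_j\leq Z$ for all $j\in\supp\gamma$. By Lemma~\ref{lem:sep}, the condition $\gamma>Z$ follows from the others if
$s(\gamma)\geq1$. By the same lemma, no word larger than $Z$ acts on $\gamma\in R$, while $Z$ acts if $s(\gamma)=1$ and does not act if
$s(\gamma)=0$.

The \textbf{depth} of a Lyndon word $\ell>Z$ is the largest $p$ such that $Z^p$ is a prefix of $\ell$. The depth of $\gamma\in R$ is that
of $\SL(\gamma)$. Since $\ell>Z^\infty$, a larger word cannot have larger depth. Lemmas~\ref{lem:gen} and~\ref{lem:nu}(c) therefore give:
\begin{equation}\label{eq:depth}
 \text{a root that is a sum of elements of $R$ of depth $\leq p$ lies in $R$ and has depth $\leq p$.}
\end{equation}
An \textbf{atom} is a word $g=\SL(\gamma)$, $\gamma\in R$, that is a letter or has $g^{ls}\leq Z$. We write $s(g)=s(\gamma)$.

\begin{lemma}\label{lem:atoms}
(a) The atoms form a code, and $\SL(\gamma)$ is a product of atoms for every $\gamma\in R$.

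\noindent
(b) An atom of depth $p$ has the form $Z^pg$, where $|g|\leq|Z|$ and $Z^qg$ is an atom for $0\leq q\leq p$.

\noindent
(c) An atom with $s=0$ has depth $0$. An atom with $s\geq2$ has length $<r|\delta|$.
\end{lemma}

\begin{proof}
Let $\gamma\in R$, and let $\SL(\gamma)=xy$ be the standard factorization. Assume $x\geq Z$. We show that $\deg y\in R$, and that either
$x=Z$ or $\deg x\in R$.

If one factor is imaginary, then it acts on $\gamma$ by Lemma~\ref{lem:nu}(b), so it is at most $Z$. Hence this factor is $x=Z$, and
$\deg y\in R$. If both factors lie in decreasing chains, then both degrees are in $R$. Suppose finally that one factor has degree $\eta$
with $\ch(\eta)$ increasing. The other degree $\gamma-\eta$ has the connected support $\supp\gamma\cup\supp\eta$. So some $j\in\supp\gamma$
is equal or adjacent to a node of $\supp\eta$, and the level of $\eta$ is at least $\pi(j)$. By~\eqref{eq:below} and
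Theorem~\ref{thm:conn}(b), $\eta<Z_j\leq Z$, a contradiction.

By induction on the length, $\SL(\gamma)$ is thus a product of atoms. By Lemma~\ref{lem:words}(c), each atom arises from a prefix of
$Z^\infty$ by increasing its last letter. No word of this form is a prefix of another, which proves (a). An atom of positive depth has left
standard factor $Z$. Its right factor is then an atom, by the above and Lemma~\ref{lem:words}(b), and $Z$ acts on its degree. This proves (b)
and the first part of (c).

Let $g$ be an atom with $s(g)\geq2$ and $|g|\geq r|\delta|$. By Lemma~\ref{lem:split}(a), $\deg g=\gamma'+\gamma''$ with
$s(\gamma'),s(\gamma'')\geq1$. Moving a multiple of $r\delta$ between the summands, we may assume $0<|\gamma'|<r|\delta|$. Then both lie in
$R$ and have height $<|g|$. As they exceed $Z\geq g^{ls}$, they exceed $g$ by Lemma~\ref{lem:words}(c). This contradicts Lemma~\ref{lem:nu}(c).
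\end{proof}

\begin{lemma}\label{lem:balance}
If $\gamma\in R$ has depth $p\geq2e$, then every atom of $\SL(\gamma)$ either has $s=0$, or has $s=1$ and depth $p$ or $p-1$.
\end{lemma}

\begin{proof}
Write $\SL(\gamma)=g_1\cdots g_m$ as a product of atoms. The first atom is the smallest, so it has depth $p$ and the others have depth $\leq p$.
By Lemma~\ref{lem:atoms}(c), atoms of depth $p$ have $s=1$. Suppose $g_l$ violates the claim, and let $g_j$ be the last atom of depth $p$ before
it. Then $g_j$ is smaller than $g_{j+1},\dots,g_l$. So $g_j\cdots g_l$ is an SL-word of depth $p$, whose degree we call $\eta$.

Put $\xi=\zeta$ if $s(g_l)=1$, and $\xi=r\delta=e\zeta$ if $s(g_l)\geq2$. By Lemma~\ref{lem:atoms}(b), $\deg g_j-\xi$ lies in $R$ and has depth
$<p$. The same holds for $\deg g_l+\xi$. In the first case its SL-word is at least $Zg_l$, and $g_l$ has depth $\leq p-2$. In the second case
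its height is less than $2r|\delta|\leq p|Z|$. So $\eta$ is a sum of elements of $R$ of depth $<p$, contrary to~\eqref{eq:depth}.
\end{proof}

\subsection{Periodicity}
\

Put $s_\alpha=s(\alpha)$, and define the \textbf{period} $P_\alpha$ by $P_\alpha\delta=s_\alpha\zeta$. In untwisted types $P_\alpha=s_\alpha$ is the
periodicity of~\cite[\S5]{ET2}.

\begin{theorem}\label{thm:dec}
Let $\alpha$ be a root in a decreasing chain, of depth $p\geq2e$. This condition holds whenever $|\alpha|>2r\hgt(-\alpha)|\delta|$. Then there are
integers $p_j\in\{p-1,p\}$ with $p_1=p$, and words $x_j>Z^\infty$ not starting with $Z$, such that for all $q\geq0$
\[
 \SL(\alpha+qP_\alpha\delta)=Z^{p_1+q}x_1\,Z^{p_2+q}x_2\cdots Z^{p_{s_\alpha}+q}x_{s_\alpha}.
\]
\end{theorem}

\begin{proof}
The word $\SL(\alpha)$ has at most $\hgt(-\alpha)$ atoms. If its depth is $<2e$, then each of them has length at most $2e|Z|=2r|\delta|$.
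This proves the height criterion.

For $m\geq1$, let $\CG_m$ consist of the atoms with $s=0$ and of the words $Z^qg$, where $q\geq m$ and $g$ is an atom of depth $0$ with $s(g)=1$.
This is a code: (1) holds as for atoms, and (3) follows from Lemma~\ref{lem:nu}(a) since $Z$ acts on $\deg g$. Let $\Phi\colon\CG_1\to\CG_2$ fix the
atoms with $s=0$ and send $Z^qg$ to $Z^{q+1}g$. The fixed words have depth $0$ and so exceed all the others. Thus $\Phi$ is an increasing bijection.
On degrees it is given by $\tau(\gamma)=\gamma+s(\gamma)\zeta$, which permutes the real roots by Lemma~\ref{lem:split}(b).

By Lemma~\ref{lem:balance}, $\SL(\alpha)$ lies in $\CG_1^*$ and has the stated form for $q=0$. The chain decreases, so $\tau\alpha$ has depth
$p'\geq p$, and Lemma~\ref{lem:balance} applies to it as well. Removing one $Z$ from each of its atoms with $s=1$ writes $\alpha$ as a sum of elements
of $R$ of depth $\leq p'-1$. By~\eqref{eq:depth}, $p'-1\geq p\geq2$, so $\SL(\tau\alpha)\in\CG_2^*$. Lemma~\ref{lem:transfer} gives
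$\SL(\tau\alpha)=\Phi(\SL(\alpha))$, and we iterate.
\end{proof}

\begin{remark}
In untwisted types this recovers the pattern of~\cite[\S5]{ET2}, which is shown there to begin one element earlier in the chain.
\end{remark}

\section{Periodicity of Increasing Chains}\label{sec:inc}

\subsection{Periodicity}
\

For a root $\alpha$ of level $i$ in an increasing chain, put $c_\alpha=\omega_i(\alpha)$, and define the \textbf{period} $P_\alpha=c_\alpha r_i$.

\begin{theorem}\label{thm:inc}
Let $\alpha$ be a root of level $i$ in an increasing chain.

\noindent
(a) The word $\SL(\alpha)$ starts with $u_i$ if and only if $\alpha-c_\alpha\deg u_i\in\BN C_i$.

\noindent
(b) In that case there are words $x_j$, possibly empty, such that for all $q\geq0$
\[
 \SL(\alpha+qP_\alpha\delta)=u_iw_i^q\,x_1\;u_iw_i^q\,x_2\cdots u_iw_i^q\,x_{c_\alpha}.
\]

\noindent
(c) The conditions in (a) hold if $|\alpha|\geq(P_\alpha+6)|\delta|$, and in particular if $|\alpha|\geq12|\delta|$.
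\end{theorem}

\begin{proof}
We use the notation of Subsection~\ref{ssec:paths} and of~\eqref{eq:uw}. For $p\geq0$, let $\CG_p$ be the set of words $uw^px$, where $x$ is a path from
$\deg u$, or equivalently from $\deg(uw^p)$. These words lie in $aC^*$, their concatenations are reduced, and $a$ is the smallest letter. Together
with~\eqref{eq:path}, this shows that $\CG_p$ is a code.

\begin{claim}\label{claim}
Let $\gamma\in\BN B$ be a real root with $\omega_i(\gamma)>0$. If $\SL_B(\gamma)\geq uw^p$, then $\SL_B(\gamma)$ is a product of $\omega_i(\gamma)$ words
from $\CG_p$.
\end{claim}

Indeed, by Lemma~\ref{lem:nob} and~\eqref{eq:below}, this word has no free $b$. So it is a product of $\omega_i(\gamma)$ blocks from $aC^*$, each of which
is a $B$-SL-word. The first block is the smallest, and it is at least $uw^p$. By~\eqref{eq:below}, every block is less than $z(p+2)=uw^{p+1}b$. Hence every
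block starts with $uw^p$, which proves the claim.

(a) Suppose $\alpha-c_\alpha\deg u\in\BN C$. We show that $\SL_B(\alpha)\geq u$, by induction on $|\alpha|$. For $c_\alpha=1$, use Lemma~\ref{lem:paths}(b)
and~\eqref{eq:path}. For $c_\alpha\geq2$, one of the summands $d\in C\cup\{\deg u\}$ of $\alpha$ has $(\alpha,d)>0$. Then $\alpha-d$ is a real root of the
same form, and Lemma~\ref{lem:nu}(c) applies. By Claim~\ref{claim}, $\SL_B(\alpha)\in\CG_0^*$, so $\SL(\alpha)$ starts with $u_i$.

Conversely, suppose that $\SL(\alpha)$ starts with $u_i$. Then $u_i\leq\SL(\alpha)<z_i(r_i)$. By Claim~\ref{claim}, it suffices to show that $\alpha\in\BN B$.
Let $F$ be an earlier frame with $\alpha\in\BN F$. Let $a',b'$ be its distinguished pair, $F'$ its successor, and $t=\sigma_F(a'b')$. Both $u_i$ and $z_i(r_i)$
come from $F'$-SL-words. We apply Lemma~\ref{lem:free} to $F$.
\begin{itemize}
\item If $F'=F^+$, then $m_{a'}>m_{b'}$, so $z_i(r_i)<t$. Hence $\SL_F(\alpha)$ has a free $a'$, and therefore no free $b'$.
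\item Otherwise $u_i\geq t$, so $\SL_F(\alpha)$ has no free $a'$. If $F'=F^0$, then $\alpha\in V_i\subset\BR F^0$, so it has no free $b'$ either.
\end{itemize}
In each case $\alpha\in\BN F'$. By induction along the algorithm, $\alpha\in\BN B$.

(b) The map $\Phi(ux)=uwx$ is an increasing bijection $\CG_0\to\CG_1$. On degrees it is given by $\tau(\gamma)=\gamma+r_is_{\{i\}}(\gamma)\delta$, which
permutes the real roots by Lemma~\ref{lem:split}(b). Lemma~\ref{lem:transfer} gives $\SL_B(\tau\alpha)\geq\Phi(\SL_B(\alpha))\geq uw$. By Claim~\ref{claim},
$\SL_B(\tau\alpha)\in\CG_1^*$, so the first inequality is an equality. Since $\CG_1\subset\CG_0$, we may iterate. It remains to apply $\sigma_B$.

(c) For distinct $d,d'\in B$, consider the functional $\phi(\gamma)=[\gamma:d]/m_d-[\gamma:d']/m_{d'}$ on $V_i/\BR\delta$. Its kernel is spanned by the images
of the other $i-1$ elements of $B$. A base of $\Delta_i\cap\ker\phi$ extends to a base of $\Delta_i$ by~\cite[VI.1.7, Proposition~24]{Bo}. So $\phi$ is
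$\lambda$ times the coefficient of one root of that base. As $\phi(d)=1/m_d$, we have $|\lambda|\leq1$. Coefficients of roots in a finite root system are at
most $6$ in absolute value, so $|\phi(\alpha)|\leq6$.

The number $|\alpha|/|\delta|$ is a weighted average of the numbers $[\alpha:d']/m_{d'}$, with weights $m_{d'}|d'|/|\delta|$. Hence
$[\alpha:d]/m_d\geq|\alpha|/|\delta|-6\geq P_\alpha$ for all $d\in B$, and
\[
 \alpha-c_\alpha\deg u=(\alpha-P_\alpha\delta)+c_\alpha b\in\BN B\cap\ker\omega_i=\BN C.
\]
Finally, $P_\alpha\leq6$. This is clear if $r_i=1$. Otherwise $\beta_i$ is long, and its coefficient is at most $3$ when $r=2$ and at most $2$ when $r=3$.
\end{proof}

\begin{remark}
In untwisted types, the pattern of~\cite[\S6]{ET2} begins once $\SL(\alpha)$ starts with a certain word $y_i$, of which $u_i=\SL_i^{ls}(\delta)$ is a prefix.
So Theorem~\ref{thm:inc} applies to every root covered there.
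\end{remark}

\subsection{Periodicity bounds}
\

The largest periods in untwisted types are listed in~\cite{ET2}. We complete the list.

\begin{proposition}\label{prop:bounds}
In the twisted types, the maximum of $P_\alpha$ over all orders on $\wI$ and all chains of a given kind is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
type & $\Delta$ & decreasing & increasing\\
\hline
$A_{2n}^{(2)},\ n\geq1$ & $BC_n$ & $\min\{2n,6\}$ & $2$\\
$A_{2n-1}^{(2)},\ n\geq3$ & $C_n$ & $\min\{2n-2,6\}$ & $2$\\
$D_{n+1}^{(2)},\ n\geq2$ & $B_n$ & $2$ & $2$\\
$E_6^{(2)}$ & $F_4$ & $6$ & $4$\\
$D_4^{(3)}$ & $G_2$ & $3$ & $6$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Call a node $j$ short if $r_j=1$ and long otherwise. We know that the node of $\beta_1$ is short. Let us show that it can be any short node.

Choose $\varepsilon\in\wI$ with coefficient $1$ in $\delta$ such that the other simple roots project to a base of $\Delta$. In the numbering of~\cite{K}, take
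$\varepsilon=n$ for $A^{(2)}_{2n}$ and $\varepsilon=0$ otherwise. Let $k\neq\varepsilon$ have $r_{\alpha_k}=1$, and take an order $\varepsilon<k<\cdots$. The letters
other than $\varepsilon$ exceed all imaginary words, so their chains decrease. Hence their images are the roots $-\beta_j$, say $\bar\alpha_k=-\beta_l$.

Every frame now consists of its minimum $a$, with $m_a=1$, and of simple roots. Consider the tie with $b=\alpha_k$. There $\bar a\in\Delta^+$ contains $\beta_l$
exactly once. Suppose $\bar a\neq\beta_l$. Grade $\fu$ by $s_{\{l\}}$, as in the proof of Lemma~\ref{lem:split}(a). Then $\fu_1$ is obtained from the generators of
degree $1$ by applying generators of degree $0$. So $\bar a+\bar d\in\Delta$ for some simple root $d\neq\alpha_k$ of the frame. By Lemma~\ref{lem:split}(b), $a+d$
is then a root, contrary to the maximality of $b$. Thus $a+b=\delta$ and $l=1$.

Let $\theta$ be the highest root of $\Delta^+$. For a decreasing chain with $\zeta=\delta$, the set $J$ consists of short nodes equal or adjacent to one short node.
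So $P_\alpha$ is at most the largest sum of the coefficients of $\theta$ over such a set, which is the entry in the table. The chain of $-\theta$ attains it for a
suitable position of $\beta_1$. If $\zeta=r\delta$, then $J$ is a single long node, and $s_\alpha=1$. This is clear for $C_n$. For $B_n,F_4,G_2$, every short node has
$Z_j=z_1(1)>Z$, so $\supp\alpha$ is of type $A$. Thus $P_\alpha=r$, which does not exceed the entry.

For an increasing chain of level $i$, the node $i$ is an end of the connected diagram of $\Delta_i$. In types $BC_n$, $C_n$, and $G_2$, the bound is read off from
$\theta$. In type $B_n$, the root $\beta_1$ is the short simple root, so $c_\alpha=1$. In type $F_4$, an end of a connected subdiagram has coefficient at most $2$ in
the roots of that subdiagram. The chain of $\theta$ attains each bound, provided that for $F_4$ we place $\beta_1$ at the short end.
\end{proof}

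\end{document}
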